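# Exotic del Pezzo surfaces of rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct closed symplectic 4-orbifolds which are homeomorphic, but not diffeomorphic, to the del Pezzo surfaces of Picard rank one with a singularity $\mathrm E_7$ or $\mathrm E_8$. The construction applies to 14 of the 27 canonical singularity types of del Pezzo surfaces of rank one. For each of them it gives infinitely many symplectic $\mathbb Q$-homology projective planes which carry no complex structure.

## 1. Introduction

A normal projective complex surface with quotient singularities is a *$\mathbb Q$-homology projective plane* if it has the Betti numbers of $\mathbb P^2$. The best understood ones are the log terminal del Pezzo surfaces of rank one [KM, La, PP]. Many of them are nearly determined by their singularities. For instance, by [PP, Theorem A], at most two complex surfaces of height 3 without a descendant with elliptic boundary share a singularity type. Much less is known when the canonical divisor is ample. Kollár [Ko] conjectured that a $\mathbb Q$-homology projective plane with simply connected smooth locus is rational, and asked which properties of these surfaces survive without a complex structure.

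A *symplectic $\mathbb Q$-homology projective plane* is a closed symplectic 4-orbifold $(M,\omega)$ with isolated singular points and with the Betti numbers of $\mathbb P^2$. Jo and Park [JP] proved that, for canonical singularities, the symplectic and algebraic lists of singularity types differ in at most one entry. Li and Ning [LN] proved that connected symplectic divisors of negative logarithmic Kodaira dimension deform to Kähler ones.

In this article we show that, although the lists of types nearly agree, the spaces do not. We obtain:

- orbifold analogues of an exotic $\mathbb P^2$, with one singular point and simply connected smooth locus;
- infinitely many non-algebraic symplectic $\mathbb Q$-homology projective planes of a fixed type, including simply connected ones.

Exotic copies of $\mathbb P^2$ blown up at 8 and 7 points are due to Kotschick [Kt] and J. Park [Pa]. The new feature of ours is a configuration of Lagrangian spheres spanning the whole orthogonal complement of the canonical class. Exotic closed definite 4-manifolds with nontrivial fundamental group were constructed by equivariant methods in [LLP, BSS].

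### 1A. Main result

Table 1 lists the diagrams obtained by deleting one vertex from the affine Dynkin diagram $\tilde{\mathrm E}_{9-d}$.

| $d$ | singularity types $\mathcal S$ |
|---|---|
| 2 | $\mathrm E_7,\ \mathrm A_1+\mathrm D_6,\ \mathrm A_7,\ \mathrm A_2+\mathrm A_5,\ \mathrm A_1+2\mathrm A_3$ |
| 1 | $\mathrm E_8,\ \mathrm A_1+\mathrm E_7,\ \mathrm D_8,\ \mathrm A_2+\mathrm E_6,\ \mathrm A_8,\ \mathrm A_3+\mathrm D_5,\ \mathrm A_1+\mathrm A_7,\ 2\mathrm A_4,\ \mathrm A_1+\mathrm A_2+\mathrm A_5$ |

*Table 1. The types in Theorem A. Here $d=K^2$.*

Diffeomorphisms are understood in the orbifold sense, and $\pi_1(M)$ is the fundamental group of the underlying space.

**Theorem A (Exotic and non-algebraic planes).** *Let $\mathcal S$ be a type from Table 1.*

(a) *For every $n\geq 1$ there is a symplectic $\mathbb Q$-homology projective plane $M$ of type $\mathcal S$ with $K_M\cdot[\omega]>0$ and $\pi_1(M)\cong\mathbb Z/n$. If $n\geq 10$, or if $d=1$ and $n\geq 6$, then $M$ is not diffeomorphic to any complex orbifold.*

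(b) *If $\mathcal S=\mathrm E_7$ or $\mathrm E_8$ and $n=1$, then $M$ can be chosen with simply connected smooth locus. It is then homeomorphic, but not diffeomorphic, to a del Pezzo surface of rank one and type $\mathcal S$.*

(c) *There are infinitely many pairwise non-homeomorphic, simply connected symplectic $\mathbb Q$-homology projective planes of type $\mathrm A_1+2\mathrm A_3$, none of which is homeomorphic to a normal complex surface.*

**Remark 1.1.** The proof of (b) shows that the symplectic version of Kollár's conjecture fails already for a single canonical singularity. We do not decide whether the orbifolds in (b) admit complex structures.

### 1B. Folding along two tori

All our examples come from one operation, which glues two intersecting tori to each other.

**Definition 1.2.** A *folding datum* $(Y,T_1,T_2,\psi)$ consists of the following.

- A closed connected symplectic 4-manifold $Y$.
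- Symplectic tori $T_1,T_2\subseteq Y$ of equal area, which meet orthogonally at a single point $o$ and satisfy $T_2^2=0$ and $s:=T_1^2\in\{0,1\}$. We fix Darboux coordinates $(z_1,z_2)$ at $o$ with $T_1=\{z_2=0\}$ and $T_2=\{z_1=0\}$.
- A symplectomorphism $\psi\colon T_1\to T_2$ given near $o$ by $(z,0)\mapsto(0,z)$.

Its *degree* is $d=2-s$.

**Proposition B (Folding).** *A folding datum of degree $d$ and a type $\mathcal S$ in row $d$ of Table 1 yield a closed symplectic orbifold $M_{\mathcal S}$ of type $\mathcal S$ with the following properties.*

(a) *Its Euler characteristic is $e(M_{\mathcal S})=e(Y)+3$.*

(b) *The group $\pi_1(M_{\mathcal S})$ is the quotient of $\pi_1(Y,o)$ by the relations $g=\psi_*g$ for $g\in\pi_1(T_1,o)$.*

(c) *Suppose that a connected symplectic surface $\Sigma_Y\subseteq Y\setminus\{o\}$ of genus $\gamma$ meets $T_1\cup T_2$ orthogonally, exactly at two points $q\in T_1$ and $\psi(q)\in T_2$. Then the smooth locus of $M_{\mathcal S}$ contains a symplectic surface of genus $\gamma+1$ and self-intersection $\Sigma_Y^2$.*

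Folding is a cyclic variant of Gompf's symplectic sum [Go], in the spirit of Symington's 3-fold sum [Sy]. Both of our folding data have precursors. In degree 2 we get equivariant versions of the homology $S^2\times S^2$'s which Fintushel, Park and Stern [FPS] obtain by Luttinger surgery on a product of two curves of genus 2. The quotient of that product by $\mathbb Z/4$ occurs in [FP]. In degree 1 we use the symmetric square of an elliptic curve, whose algebraic self-gluings are studied in [FPR].

For Theorem A(c) we need a finer obstruction.

**Proposition C (Non-Kähler covers).** *There are closed symplectic 4-manifolds $N_k$, $k\geq1$, with symplectic $\mathbb Z/4$-actions, such that the following hold.*

(a) *The quotient $N_k/(\mathbb Z/4)$ is a simply connected $\mathbb Q$-homology projective plane of type $\mathrm A_1+2\mathrm A_3$.*

(b) *The group $\Gamma_k=\pi_1(N_k)$ is perfect, and it is not the fundamental group of a compact Kähler manifold.*

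(c) *The space $\operatorname{Hom}(\Gamma_k,\mathrm{SU}(2))$ has at least $2k$ connected components.*

### 1C. Outline of the proof

**Step 1.** We cut $Y$ open along $T_1\cup T_2$ and glue 4 or 6 copies cyclically around a Lagrangian torus. The quotient by the cyclic group has type $\mathrm A_1+2\mathrm A_3$ or $\mathrm A_1+\mathrm A_2+\mathrm A_5$.

**Step 2.** Near the image of this torus, the symplectic form is the real part of a holomorphic 2-form. Resolving the singularities produces a Kodaira fiber of type $\mathrm{III}^*$ or $\mathrm{II}^*$. We contract all its components but one.

**Step 3.** We choose folding data with $e(Y)=0$ and compute the fundamental groups.

Steps 1 and 2 occupy Section 3, and Step 3 occupies Sections 4 and 5. Parts (a) and (b) of Theorem A are proved at the end of Section 5, and part (c) at the end of Section 6.

## 2. Preliminaries

### 2A. Orbifolds with canonical singularities

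A singular point of a symplectic 4-orbifold is *canonical* if its local group lies in $\mathrm{SU}(2)$, with respect to an invariant compatible complex structure. We write $M^{\mathrm{reg}}$ for the smooth locus of $M$.

If $\pi_1(M)$ is finite and $e(M)=3$, then $M$ is a $\mathbb Q$-homology projective plane by rational Poincaré duality. In this case $K_M$ is a real multiple of $[\omega]$. If the singularities are canonical, of total rank $r$, then the minimal resolution has Euler characteristic $3+r$ and signature $1-r$. Hence
$$K_M^2=9-r. \tag{1}$$

### 2B. Results used in the proof

**Lemma 2.1 ([Fr], [Bo, §0]).** Let $W,W'$ be smooth, compact, simply connected, oriented 4-manifolds with the same connected oriented boundary. Assume that the first homology group of the boundary has order at most 2. If the intersection forms of $W$ and $W'$ are isometric, then $W$ and $W'$ are homeomorphic.

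**Lemma 2.2 ([Ta], see also [LL]).** A closed symplectic 4-manifold with $K^2>0$ and $K\cdot[\omega]>0$ is not diffeomorphic to a rational surface.

**Lemma 2.3 ([Mi]; Reid and Xiao, see [MP]).** Let $S$ be a minimal complex surface of general type with $p_g=0$. Then $|H_1(S;\mathbb Z)|\leq5$ if $K_S^2=1$, and $|H_1(S;\mathbb Z)|\leq 9$ if $K_S^2=2$.

**Lemma 2.4 ([GS], see [DP, §2]).** Let the fundamental group of a compact Kähler manifold act minimally on a simplicial tree which is neither a point nor a line, with no finite orbit of ends. Then the action factors through a surjection onto a cocompact Fuchsian group.

**Lemma 2.5 ([FS]).** The fundamental group of the Brieskorn sphere $\Sigma(2,3,6k+1)$ has exactly $2k$ conjugacy classes of irreducible representations in $\mathrm{SU}(2)$.

## 3. Proof of Proposition B: folding

Fix a folding datum. Put $m=4$ if $s=0$, and $m=6$ if $s=1$. We write $S^1=\mathbb R/\mathbb Z$ and $\mathbb T=S^1\times S^1$.

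### 3A. The cyclic sum

Near $o$ we use the coordinates $p_j=\pi|z_j|^2$ and $\theta_j=\arg(z_j)/2\pi$, in which $\omega=\sum_j dp_j\wedge d\theta_j$. The same formula defines a symplectic form on $\mathbb R^2\times\mathbb T$. It is preserved by
$$\tau(p_1,p_2,\theta_1,\theta_2)=(-p_2,\ p_1+sp_2,\ s\theta_1-\theta_2,\ \theta_1). \tag{2}$$
The map $\tau$ has order $m$. The $m$ images of the quadrant $Q=\{p_1,p_2\geq0\}$ tile $\mathbb R^2$.

Along a small annulus in $T_1$ surrounding $o$ we have
$$\omega=d(p_1+sp_2)\wedge d\theta_1+dp_2\wedge d(\theta_2-s\theta_1).$$
This identifies a neighborhood of the annulus with a symplectic product. The base has coordinates $(p_1+sp_2,\theta_1)$, and the normal disc has polar coordinates $(p,\theta)=(p_2,\theta_2-s\theta_1)$.

The corresponding normal framing is the direction of $z_1^s$. Since the normal bundle of $T_1$ has degree $s$, this framing extends over the part of $T_1$ outside the annulus. By the relative symplectic neighborhood theorem, so does the product structure. We do the same along $T_2$, starting from the base coordinates $(p_2,\theta_2)$ and the normal coordinates $(p,\theta)=(p_1,\theta_1)$.

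Let $\hat Y$ be the compactification of $Y\setminus(T_1\cup T_2)$ given by these polar coordinates. It is a manifold with corners. Its two faces are $P_j=R_j\times S^1$, where $R_j$ is the one-holed torus compactifying $T_j\setminus\{o\}$. They meet in the corner $\mathbb T$, near which $\hat Y$ is identified with $Q\times\mathbb T$.

Take copies $\hat Y_i$ of $\hat Y$ for $i\in\mathbb Z/m$. Glue the face $P_1$ of $\hat Y_{i+1}$ to the face $P_2$ of $\hat Y_i$ by
$$\Psi(u,\theta)=(\psi(u),-\theta).$$
Away from the corner, the collars match by the symplectic map $(u,p,\theta)\mapsto(\psi(u),-p,-\theta)$. Over the annulus this map equals (2). We may therefore place the corner of $\hat Y_i$ at $\tau^i(Q\times\mathbb T)$, and the $m$ corners then fill a neighborhood of $\{0\}\times\mathbb T$ in $\mathbb R^2\times\mathbb T$.

The result is a closed symplectic manifold $N$. The cyclic shift of the copies is a symplectomorphism extending $\tau$, and the group it generates acts freely off $\{0\}\times\mathbb T$. Put
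$$M_0=N/\langle\tau\rangle,\qquad C=(\{0\}\times\mathbb T)/\langle\tau\rangle\cong S^2 .$$
The space $M_0$ is the disjoint union of $Y\setminus(T_1\cup T_2)$, a circle bundle, and $C$. Thus
$$e(M_0)=(e(Y)+1)+0+2. \tag{3}$$

### 3B. Changing the singularities

The rotation of $\mathbb T$ in (2) preserves a translation-invariant complex structure. Call the resulting elliptic curve $E$. The map (2) is the cotangent lift of this rotation. Hence we can identify $\mathbb R^2\times\mathbb T$ with $T^*E=E\times\mathbb C$ so that
$$\omega=\operatorname{Re}\Omega,\qquad \Omega=dw\wedge dz,\qquad \tau(z,w)=(\zeta z,\zeta^{-1}w),$$
where $\zeta$ is a primitive $m$-th root of unity.

A neighborhood of $C$ in $M_0$ is now a complex surface $(E\times\{|w|<\varepsilon\})/\langle\tau\rangle$, elliptically fibered by $w^m$. Its singularities are $\mathrm A_1+2\mathrm A_3$ if $m=4$, and $\mathrm A_1+\mathrm A_2+\mathrm A_5$ if $m=6$. Let $X\to M_0$ be their minimal resolution. The fiber $F\subseteq X$ over $w^m=0$ is of Kodaira type $\mathrm{III}^*$ or $\mathrm{II}^*$, respectively [BHPV, V.10]. Its components are $(-2)$-curves with dual graph $\tilde{\mathrm E}_{9-d}$.

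The resolution is crepant, so $\Omega$ extends over $F$ without zeros. Therefore $\omega$ extends to a symplectic form on $X$, for which the components of $F$ are Lagrangian spheres.

Given $\mathcal S$, choose a component of $F$ whose removal leaves the diagram $\mathcal S$. Let $X\to M_{\mathcal S}$ be the holomorphic contraction of all the other components. It produces Du Val points $\mathbb C^2/G$ with $G\subseteq\mathrm{SU}(2)$. On each chart $\mathbb C^2$ the form $\Omega$ extends without zeros, by Hartogs' theorem. So $\operatorname{Re}\Omega$ is an orbifold symplectic form.

The group $G\subseteq \mathrm{SU}(2)=\mathrm{Sp}(1)$ is special unitary for every complex structure of the flat hyperkähler structure on $\mathbb C^2$. One of these is compatible with $\operatorname{Re}\Omega$ at the origin. Thus $M_{\mathcal S}$ is a symplectic orbifold with canonical singularities of type $\mathcal S$.

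The image of $F$ in $M_{\mathcal S}$ is a sphere, so (3) gives Proposition B(a).

For part (c), choose the product neighborhoods so that $\Sigma_Y$ is a normal disc near $q$ and near $\psi(q)$. The closure of $\Sigma_Y\setminus\{q,\psi(q)\}$ in $\hat Y$ has two boundary circles, and $\Psi$ identifies them. This gives a symplectic surface of genus $\gamma+1$ in $M_0\setminus C\subseteq M_{\mathcal S}^{\mathrm{reg}}$. Take a push-off of $\Sigma_Y$ which agrees with the normal discs over $q'$ and $\psi(q')$, for some $q'$ close to $q$. It glues in the same way, so the self-intersection number is unchanged.

### 3C. Fundamental groups

The disc $\{z=0\}/\langle\tau\rangle$ is a holomorphic section of the elliptic fibration. Its proper transform in $X$ meets $F$ transversally, in a component $C_0$ of multiplicity one. The remaining components form a diagram $\mathrm E_{9-d}$. For $\mathcal S=\mathrm E_{9-d}$ we always contract these.

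**Lemma 3.1 (The smooth locus).** For $\mathcal S=\mathrm E_{9-d}$, the group $\pi_1(M_{\mathcal S}^{\mathrm{reg}})$ is the quotient $\Pi$ of $\pi_1(\hat Y)$ by the relations $g=\Psi_*g$ for $g\in\pi_1(P_1)$. The base point is $\theta_1=\theta_2=0$ in the corner.

*Proof.* The space $X\setminus F=M_0\setminus C$ is obtained from $\hat Y$ by deleting the corner and identifying the two faces, which are then disjoint. By van Kampen's theorem, its fundamental group is generated by $\pi_1(\hat Y)$ and a letter $t$ conjugating $g$ to $\Psi_*g$.

The loop $t$ is an arc crossing $Q$ at $\theta_1=\theta_2=0$. It bounds the section above, so it is a meridian of $C_0$. We obtain $M_{\mathcal S}^{\mathrm{reg}}$ from $X\setminus F$ by adding an open part of $C_0$, and this imposes exactly the relation $t=1$. ∎

A fibered neighborhood of $F$ in $X$ is simply connected, and so is its image in any $M_{\mathcal S}$. The fundamental group of its boundary is generated by $t$ and $\pi_1(\mathbb T)$. Hence, for every $\mathcal S$,
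$$\pi_1(M_{\mathcal S})\cong\pi_1(X)\cong\Pi/\langle\!\langle\pi_1(\mathbb T)\rangle\!\rangle. \tag{4}$$
The group $\pi_1(\mathbb T)$ is generated by meridians of $T_1$ and $T_2$, and killing these turns $\pi_1(\hat Y)$ into $\pi_1(Y)$. This proves Proposition B(b). ∎

## 4. Case $d=2$

Let $R$ be a one-holed torus with a base point on its boundary. Write $G=\pi_1(R)=\langle x,y\rangle$, with boundary loop $c=[x,y]$.

**Example 4.1 (Torus bundles).** Let $\varphi$ be a product of Dehn twists of $R$. We realize it as an area-preserving diffeomorphism of a closed torus, equal to the identity on a disc. Let $Y$ be the product of $S^1$ with its mapping torus. This is a symplectic torus bundle over a torus, so $e(Y)=0$.

Let $T_1$ be a fiber, and let $T_2$ be the section through a point of the fixed disc. Both have self-intersection zero. We scale the base so that their areas agree, and we use the product framings.

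The manifold $\hat Y$ is a bundle with fiber $R$ over a one-holed torus. Therefore
$$\pi_1(\hat Y)=G\rtimes G',\qquad G'=\langle x',y'\rangle, \tag{5}$$
where $x'$ acts trivially, $y'$ acts by $\varphi$, and $c'=[x',y']$ is the boundary loop of the base. By Moser's theorem we can choose $\psi$ with $\psi_*x=x'$ and $\psi_*y=y'$.

Let $\Sigma_Y$ be the smoothing of the union of another fiber and another constant section. It has genus 2 and self-intersection 2, and it meets each $T_j$ once. After composing $\psi$ with a Hamiltonian diffeomorphism supported away from $o$, we may assume that $\psi$ matches these two points.

**Lemma 4.2.** In Example 4.1, the groups $\Pi$ and $\pi_1(M_{\mathcal S})$ are both isomorphic to the cokernel of $\varphi_*-1$ on $H_1(R;\mathbb Z)$. Every finite cyclic group occurs.

*Proof.* In $\Pi$ we have $x=x'$ and $y=y'$. Since $x'$ commutes with $G$, the group $\Pi$ is abelian. In particular, the generators $c,c'$ of $\pi_1(\mathbb T)$ vanish in $\Pi$. By (5), the only remaining relations are $g=\varphi(g)$. The first claim now follows from (4).

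For $\varphi_*=\left(\begin{smallmatrix}0&1\\-1&2-n\end{smallmatrix}\right)$ the cokernel is $\mathbb Z/n$. ∎

## 5. Case $d=1$

**Example 5.1 (The symmetric square).** Let $A$ be an elliptic curve, and let $\epsilon\in A$ be a point of order 2. The surface $Y=\operatorname{Sym}^2A$ is a $\mathbb P^1$-bundle over $A$ via the sum map. So $e(Y)=0$ and $\pi_1(Y)=\pi_1(A)$. Put
$$T_1=\{\{0,a\}:a\in A\},\qquad T_2=\{\{a,a+\epsilon\}:a\in A\},\qquad \Sigma_Y=\{\{b,a\}:a\in A\},$$
where $b\in A$ is general.

These are smooth elliptic curves. They satisfy $T_1^2=\Sigma_Y^2=1$ and $T_2^2=0$, and any two of them meet transversally at one point. The divisor $T_1$ is ample. For a Kähler form in its class, both $T_1$ and $T_2$ have area 1. A small isotopy makes all the intersections orthogonal [Go, Lemma 2.3].

By Moser's theorem, $\psi$ can induce any orientation-preserving isomorphism $\pi_1(T_1)\to\pi_1(T_2)$. As before, we arrange that it matches the two points of $\Sigma_Y\cap(T_1\cup T_2)$.

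**Lemma 5.2.** In Example 5.1 we have $\Pi\cong\pi_1(M_{\mathcal S})$. Every finite cyclic group occurs for a suitable $\psi$.

*Proof.* The relations defining $\Pi$ include $g=\tau_*g$ for $g\in\pi_1(\mathbb T)$. By (2) with $s=1$, we have $\det(1-\tau_*)=1$. Thus $\pi_1(\mathbb T)$ vanishes in $\Pi$, and the first claim follows from (4).

The sum map has degree 1 on $T_1$ and degree 2 on $T_2$. Identify $\pi_1(T_1)$ with $\pi_1(Y)=\mathbb Z^2$. Then $\psi$ induces an endomorphism $B$ of $\mathbb Z^2$ of determinant 2, and $\pi_1(M_{\mathcal S})=\operatorname{coker}(1-B)$ by Proposition B(b).

Every endomorphism of determinant 2 with image $\pi_1(T_2)$ arises in this way. Moreover, $\mathrm{SL}_2(\mathbb Z)$ permutes the sublattices of index 2 transitively. So we can take $B$ conjugate to $\left(\begin{smallmatrix}3-n&-2\\1&0\end{smallmatrix}\right)$, which gives $\mathbb Z/n$. ∎

**Proof of Theorem A(a).** Apply Proposition B to Example 4.1 or 5.1, chosen so that $M=M_{\mathcal S}$ has $\pi_1(M)\cong\mathbb Z/n$. Since $e(M)=3$, it is a $\mathbb Q$-homology projective plane, and $K_M^2=d$ by (1).

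By Proposition B(c), $M^{\mathrm{reg}}$ contains a symplectic surface $\Sigma$ of genus $d+1$ with $\Sigma^2=d$. Adjunction gives $K_M\cdot\Sigma=d>0$. Hence $K_M$ is a positive multiple of $[\omega]$.

Suppose that $n>1$ and that $M$ is diffeomorphic to a complex orbifold $Z$. The minimal resolution $S$ of $Z$ has $b_1=0$, so it is Kähler and $b_2^+(S)\geq1$. It follows that the diffeomorphism preserves orientation and that $p_g(S)=0$. In particular, $S$ is projective.

The oriented link of a quotient singularity determines its resolution graph. So $Z$ has type $\mathcal S$, and $K_Z^2=d>0$. As $Z$ has rank one, either $K_Z$ or $-K_Z$ is ample. In the latter case $S$ would be rational, contrary to $\pi_1(S)\cong\mathbb Z/n$. Thus $S$ is minimal of general type with $K_S^2=d$. Lemma 2.3 gives $n\leq5$ if $d=1$, and $n\leq9$ if $d=2$. ∎

**Proof of Theorem A(b).** Take $\mathcal S=\mathrm E_{9-d}$ and $n=1$ above. By Lemmas 3.1, 4.2 and 5.2, $M^{\mathrm{reg}}$ is simply connected. Let $Z$ be a del Pezzo surface of rank one and type $\mathcal S$. Its smooth locus is simply connected as well [MZ].

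In both spaces the singular point is modeled on $\mathbb C^2/H$. Here $H$ is the binary octahedral group if $d=2$, and the binary icosahedral group if $d=1$.

Remove an open cone around the singular point of each space. We get two simply connected 4-manifolds with the same oriented boundary, whose first homology has order $d$. Their intersection forms are positive definite of rank one, so both equal $\langle d\rangle$. By Lemma 2.1 the two manifolds are homeomorphic. The homeomorphism extends radially over the cones, so $M$ is homeomorphic to $Z$.

Suppose there is an orbifold diffeomorphism $M\to Z$. It preserves orientation, because both forms are positive definite. Near the singular point it is isotopic to a linear isometry, that is, to an element of the normalizer of $H$ in $\mathrm{SO}(4)$. Since $H$ is its own normalizer in $\mathrm{SU}(2)$, this normalizer is $(H\times\mathrm{SU}(2))/\{\pm1\}$, which is connected modulo $H$. So we may assume that the diffeomorphism is the identity in the charts $\mathbb C^2/H$.

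It then lifts to a diffeomorphism between the manifold $X$ of Section 3B and the minimal resolution of $Z$, which is rational. On the other hand, the canonical class and the symplectic class of $X$ are pulled back from $M$. Hence $K_X^2=d>0$ and $K_X\cdot[\omega]>0$. This contradicts Lemma 2.2. ∎

## 6. Proof of Proposition C: the type $\mathrm A_1+2\mathrm A_3$

Let $\eta$ be the monodromy of the trefoil knot. It is a product of two Dehn twists of $R$, with $\eta_*=\left(\begin{smallmatrix}0&1\\-1&1\end{smallmatrix}\right)$. This matrix has order 6. Apply Section 3A to Example 4.1 with $\varphi=\eta^{6k+1}$, and call the resulting manifold $N_k$. Since $\varphi_*=\eta_*$, we have
$$\det(\varphi_*-1)=1,\qquad \varphi_*[x]=-[y]. \tag{6}$$
The quotient of $N_k$ is $M_0=M_{\mathrm A_1+2\mathrm A_3}$. So Proposition C(a) follows from (3) and Lemma 4.2.

### 6A. A splitting of the fundamental group

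Write $\Gamma=\Gamma_k$. Let $G_i=\langle x_i,y_i\rangle$ be the fiber group of $\hat Y_i$, and put $c_i=[x_i,y_i]$. The gluing identifies the base group of $\hat Y_i$ with $G_{i+1}$, and it identifies $c_{i+2}$ with $c_i^{-1}$. Thus the pieces of $N_k$ have the following fundamental groups:

- $\hat Y_i$ has $V_i=G_i\rtimes G_{i+1}$;
- the face $\hat Y_{i-1}\cap\hat Y_i$ has $J_i=G_i\times\langle c_{i+1}\rangle$;
- the corner has $L=\langle c_0,c_1\rangle\cong\mathbb Z^2$.

The groups $J_i$ and $J_{i+1}$ embed in $V_i$, where they intersect exactly in $L$.

By van Kampen's theorem, $\Gamma$ is generated by $G_0,\dots,G_3$ subject to
$$x_{i+1}\,g\,x_{i+1}^{-1}=g,\qquad y_{i+1}\,g\,y_{i+1}^{-1}=\varphi(g)\quad(g\in G_i),\qquad c_ic_{i+2}=1. \tag{7}$$
It is perfect by (6).

We split $\Gamma$ in the way familiar from Higman's group. The half $\hat Y_0\cup\hat Y_1$ has fundamental group $H^+=V_0*_{J_1}V_1$, and its boundary has fundamental group $D=J_0*_LJ_2$. We have $J_0\cap J_1=L$ in $V_0$ and $J_2\cap J_1=L$ in $V_1$. Hence reduced words in $D$ remain reduced in $H^+$. It follows that $D$ embeds in $H^+$ and that $D\cap J_1=L$. In particular,
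$$D\cap G_1=\langle c_1\rangle, \tag{8}$$
so $D$ has infinite index in $H^+$.

The same holds for the group $H^-$ of the other half. Therefore
$$\Gamma=H^+*_DH^-,$$
and all the groups $V_i$ embed in $\Gamma$. Both indices are infinite, so the action of $\Gamma$ on the Bass–Serre tree satisfies the hypotheses of Lemma 2.4.

### 6B. The group is not Kähler

Suppose that $\Gamma$ is a Kähler group. By Lemma 2.4 there is a homomorphism $\rho$ from $\Gamma$ to a Fuchsian group whose kernel acts trivially on the tree. In particular, $\ker\rho\subseteq D$.

By (8), $G_1\cap\ker\rho$ is a normal subgroup of the free group $G_1$ contained in $\langle c_1\rangle$. Such a subgroup is trivial, so $\rho$ is injective on $G_1$.

The element $x_2$ commutes with $G_1$. In a Fuchsian group, a non-abelian subgroup has trivial centralizer. Hence $\rho(x_2)=1$, and $\rho$ also kills the conjugate $h=y_3x_2y_3^{-1}=\varphi(x_2)\in G_2$.

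By (6), the exponent sum of $y_2$ in $h$ is $-1$. So, by (7), conjugation by $h$ acts on $G_1$ as $\varphi^{-1}$. Since $\rho(h)=1$ and $\rho|_{G_1}$ is injective, we get $\varphi=\mathrm{id}$, contrary to (6). This proves Proposition C(b).

### 6C. Representations in $\mathrm{SU}(2)$

The open book $(R,\eta^{6k+1})$ is the $(6k+1)$-fold cyclic cover of $S^3$ branched along the trefoil, that is, $\Sigma(2,3,6k+1)$. Its fundamental group is
$$\Delta=G/\langle\!\langle g^{-1}\varphi(g):g\in G\rangle\!\rangle .$$

**Claim.** An irreducible representation $G_0\to\mathrm{SU}(2)$ extends to $\Gamma$ if and only if it factors through $\Delta$.

*Proof.* Let $\rho\colon\Gamma\to\mathrm{SU}(2)$ be irreducible on $G_0$. Then $\rho(x_1)=\pm1$ by Schur's lemma. Hence the conjugate $\varphi(x_1)=y_2x_1y_2^{-1}$ also has central image. The exponent sum of $y_1$ in $\varphi(x_1)$ is $-1$, so $\rho(y_1)=\pm1$. Now (7) gives $\rho\circ\varphi=\rho$ on $G_0$.

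Conversely, let $\rho_0$ be a representation of $\Delta$. Every element of $\mathrm{SU}(2)$ is conjugate to its inverse, so some conjugate $\rho_2$ of $\rho_0$ satisfies $\rho_2(c)=\rho_0(c)^{-1}$. Use $\rho_0$ on $G_0$, $\rho_2$ on $G_2$, and the trivial representation on $G_1$ and $G_3$. All the relations (7) hold. ∎

Consider the restriction map from $\operatorname{Hom}(\Gamma,\mathrm{SU}(2))$ to the space of conjugacy classes of representations of $G_0$. By the Claim and Lemma 2.5, its image contains exactly $2k$ irreducible classes. The reducible classes form a closed set, so each of these $2k$ points is open and closed in the image. This proves Proposition C(c). ∎

**Proof of Theorem A(c).** Put $M_k=N_k/(\mathbb Z/4)$. The group $\pi_1(M_k^{\mathrm{reg}})$ is an extension of $\mathbb Z/4$ by the perfect group $\Gamma_k$, so $\Gamma_k$ is its commutator subgroup. The singular points of $M_k$ are exactly its non-manifold points. Hence $\Gamma_k$ is a topological invariant of $M_k$.

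A real algebraic set has finitely many connected components. By Proposition C(c), the spaces $M_k$ therefore fall into infinitely many homeomorphism classes.

Suppose that $M_k$ is homeomorphic to a normal complex surface $Z$. By Mumford's theorem [Mu], the manifold points of $Z$ are smooth. The cover of $Z^{\mathrm{reg}}$ defined by $\Gamma_k$ extends to a finite normal cover of $Z$, by the Grauert–Remmert theorem. This cover is homeomorphic to $N_k$, so it is smooth, again by [Mu]. It has $b_1=0$, so it is Kähler [BHPV, IV.3]. This contradicts Proposition C(b). ∎

## 7. Comparison with the list of Jo and Park

The list in [JP] has 31 types of rank 9, for which the canonical class is torsion. The remaining entries are the 27 types of canonical del Pezzo surfaces of rank one, and the type $4\mathrm A_1+\mathrm D_4$, which is left open there.

Theorem A realizes 14 of these 27 types with $K\cdot[\omega]>0$. They include $\mathrm A_1+\mathrm A_2+\mathrm A_5$ and $2\mathrm A_4$, the types of the two vertically primitive models of width 3 in [PP]. Our method does not reach the eight types with $K^2\geq3$. Nor does it reach
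$$3\mathrm A_1+\mathrm D_4,\quad 2\mathrm D_4,\quad 2\mathrm A_1+\mathrm D_6,\quad 2\mathrm A_1+2\mathrm A_3,\quad 4\mathrm A_2,$$
which are not subdiagrams of the relevant affine diagram.

By [JP], exactly seven singular types are compatible with a simply connected smooth locus: $\mathrm A_1$, $\mathrm A_1+\mathrm A_2$, $\mathrm A_4$, $\mathrm D_5$, $\mathrm E_6$, $\mathrm E_7$ and $\mathrm E_8$. Theorem A(b) gives exotic structures for the last two.

Every type in Table 1 has orbifold Euler characteristic at least 1, while $K^2\leq 2$. So our examples satisfy the orbifold Bogomolov–Miyaoka–Yau inequality, and they do not settle the question of its symplectic validity raised in [JP].
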